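# Sutured Khovanov homology detects linked backtracking arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the sutured Khovanov homology of a balanced tangle is nonzero whenever its backtracking arcs can be arranged in linked pairs. This proves the categorified wrapping number conjecture for the closures of these tangles, including knots whose wrapping number exceeds the known Floer-theoretic lower bound by any prescribed amount. We also show that, when nonzero, the dimension of the homology bounds the number of backtracking arcs.

## 1. Introduction

Khovanov's categorification of the Jones polynomial [Kh1] has two sutured versions, which we take over $\mathbb F=\mathbb Z/2\mathbb Z$:

- a triply graded space $\mathrm{SKh}(\mathbb L)$ for a link $\mathbb L$ in the thickened annulus $A\times I$ [APS, Ro], and
- a bigraded space $\mathrm{SKh}(T)$ for a balanced, admissible tangle $T$ in $D\times I$ [Kh2, GW1].

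Grigsby and Ni [GN] proved that $\mathrm{SKh}(T)$ has dimension one exactly when $T$ is a braid. The companion question is when it has dimension zero. Grigsby's *categorified wrapping number conjecture* (see [Ma]) predicts that $\mathrm{SKh}(\mathbb L)$ is nonzero in the annular grading equal to the wrapping number of $\mathbb L$. The analogous conjecture of Hoste and Przytycki [HP] for the Kauffman bracket was recently disproved by Ren [Re].

Xie and Zhang [XZ] proved nonvanishing in the grading $\min\,(2g(S)+|S\cap\mathbb L|)$, where $S$ ranges over meridional surfaces. This settles the conjecture when a disk attains the minimum. Further cases were obtained by Martin [Ma], for certain cables and iterated doubles, and by Daniels and Zhang [DZ], for links with suitable diagrams, including alternating ones.

In this note we give a geometric criterion which needs neither a norm-minimizing disk nor a special diagram. **We do not prove the conjecture in general**; Remark 3.7 explains where the method stops.

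Call an arc of $T$ a *cap* if both of its ends lie on $D\times\{0\}$, and a *cup* if both lie on $D\times\{1\}$. A balanced tangle has equally many caps and cups. Given a cap $a$ and a cup $b$, erase all other components and close each of $a,b$ by an arc in the disk containing its ends. We say that $a$ and $b$ are *linked* if the resulting link $\widehat a\cup\widehat b\subset S^3$ is nonsplit. Their linking number may be zero.

**Theorem 1.1.** *Let $T\subset D\times I$ be a balanced, admissible tangle with $m$ caps and $c$ closed components.*

1. *If there is a bijection from the caps to the cups under which each cap is linked with its image, then $\dim \mathrm{SKh}(T)\ge 2^{m+c}$.*
2. *If $\mathrm{SKh}(T)\neq0$, then $\dim\mathrm{SKh}(T)\ge 2m$, and $\mathrm{SKh}^i(T;j)$ is nonzero for at least $m+1$ consecutive values of $j-i$.*

Part (2) is a quantitative form of the parity argument in [GN], which shows that a tangle with one-dimensional homology has no caps. Part (1) implies:

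**Corollary 1.2.** *Let $\mathbb L\subset A\times I$ be the closure of an $(n,n)$ tangle whose caps and cups can be arranged in linked pairs. Then $\mathbb L$ has wrapping number $n$, and $\mathrm{SKh}(\mathbb L)$ is nonzero in annular grading $n$.*

The main ingredient is the link splitting deformation of Batson and Seed [BS], in the annular form due to Martin [Ma]. Martin assigns weights to the components of a link. We assign them to the arcs of the cut-open tangle, so the method also applies to knots. For part (2) we treat the weights as variables, as in [GH, Sa], and use commutative algebra in the manner of the rank bounds for free torus actions [AP].

The Kauffman bracket sees a coarser form of the same information. Orient $T$, and let $\Lambda(T)$ be the $m\times m$ matrix of linking numbers between caps and cups. Let $\tau(T)$ be the coefficient of the identity diagram in the Kauffman bracket of $T$, written in the quantum group variable $q$, whose square is the Jones variable.

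**Proposition 1.3.** *As a power series in $h=q-q^{-1}$ at $q=1$,*
$$\tau(T)=\pm 2^c\operatorname{per}\Lambda(T)\,h^m+O(h^{m+1}),$$
*where $\operatorname{per}$ denotes the permanent. In particular, the closure of $T$ satisfies the conjecture of Hoste and Przytycki if $\operatorname{per}\Lambda(T)\ne0$.*

Thus the leading term of the bracket is a signed count of pairings of caps with cups, whereas a single linked pairing suffices for Khovanov homology.

## 2. Preliminaries

### 2.1. Sutured Khovanov homology of links in $A\times I$

We write $i,j,k$ for the homological, quantum and annular gradings. We write $\mathrm{SKh}(\mathbb L;k)$ for the summand in annular grading $k$. It vanishes when $|k|$ exceeds the wrapping number, and $\mathrm{SKh}(\mathbb L;k)\cong\mathrm{SKh}(\mathbb L;-k)$.

We use the following result of Xie and Zhang. It is stated over $\mathbb C$ in [XZ], and the version over $\mathbb F$ follows from the universal coefficient theorem.

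**Theorem 2.1** ([XZ]). *If $\mathrm{SKh}(\mathbb L)$ is supported in annular grading $0$, then $\mathbb L$ lies in a ball in $A\times I$.*

Let $R$ be a commutative $\mathbb F$-algebra, and give each component of $\mathbb L$ a weight in $R$. For a crossing $x$ of a diagram, let $u_x$ be the sum of the weights of its two strands. Let $\eta_x$ be the annular saddle map from the $1$-resolution of $x$ to its $0$-resolution. If $\partial$ is the annular differential, put
$$\partial_w=\partial+\sum_x u_x\eta_x. \tag{2.1}$$
This operator preserves the annular grading. No signs are needed in characteristic two.

**Theorem 2.2** ([BS], [Ma, Section 3]). *We have $\partial_w^2=0$. Suppose that $R$ is a field, and let $\mathbb L_1,\dots,\mathbb L_s$ be the sublinks on which the weight takes its distinct values. Then the homology of $\partial_w$ is isomorphic, preserving the annular grading, to*
$$\bigotimes_{\ell=1}^s\mathrm{SKh}(\mathbb L_\ell)\otimes_{\mathbb F}R .$$

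### 2.2. Sutured Khovanov homology of balanced tangles in $D\times I$

A tangle is *admissible* if its ends lie on $D\times\partial I$, and *balanced* if it has the same number $n$ of ends on each disk. A complete resolution of a diagram *backtracks* if it contains a cap or a cup.

The complex $C(T)$ assigns $0$ to a resolution which backtracks. To any other resolution it assigns one tensor factor $\mathbb F[X]/(X^2)$ for each circle. Saddles between circles act by the usual multiplication and comultiplication. Merging a circle into an arc acts by $1\mapsto1$, $X\mapsto0$. Splitting a circle off an arc labels the new circle by $X$. The homology of $C(T)$ is $\mathrm{SKh}(T)$.

**Proposition 2.3** ([GW2, Theorem 3.1]). *The summand of the annular complex of the closure of $T$ in annular grading $n$ is $C(T)$.*

This identification matches the saddle maps in both directions. Indeed, a generator in annular grading $n$ is a resolution which does not backtrack, with all $n$ essential circles labeled $v_+$, and the annular saddle maps on these generators are the ones just listed.

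**Lemma 2.4** ([GN, Lemma 3.2]). *The dimension of $\mathrm{SKh}(T)$ is odd if and only if $T$ has no caps and no closed components.*

## 3. Proof of the main theorem

Fix a balanced, admissible $(n,n)$ tangle $T$ with $r$ components, together with a diagram. Let $S=\mathbb F[y_1,\dots,y_r]$, and give the $\nu$th component the weight $y_\nu$. Formula (2.1) defines an operator $\partial_T$ on
$$\mathcal C(T)=C(T)\otimes_{\mathbb F}S.$$

The map $\partial$ has bidegree $(1,0)$, and each $\eta_x$ has bidegree $(-1,-2)$. Give each $y_\nu$ the bidegree $(2,2)$. Then $\partial_T$ preserves $j$ and lowers $j-i$ by one, while multiplication by $y_\nu$ preserves $j-i$.

**Definition 3.1.** A *layering* of $T$ is a partition of its components into nonempty balanced subtangles $T_1,\dots,T_s$, called *layers*. It is *nonvanishing* if $\mathrm{SKh}(T_\ell)\ne0$ for every $\ell$.

**Lemma 3.2.** *We have $\partial_T^2=0$. Let $S\to K$ be a homomorphism to a field, and partition $T$ into subtangles $T_1,\dots,T_s$ according to the images of the weights. If some $T_\ell$ is unbalanced, then $\mathcal C(T)\otimes_SK$ is acyclic. Otherwise*
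$$\dim_K H\big(\mathcal C(T)\otimes_SK\big)=\prod_{\ell=1}^s\dim_{\mathbb F}\mathrm{SKh}(T_\ell).$$

*Proof.* Let $\overline T$ be the reflection of $T$ in a horizontal disk, with the same weights. Let $\mathbb L$ be the closure of the composite of $T$ and $\overline T$. Each arc of $T$ joins its own reflection to form a component of $\mathbb L$, so the weights are constant on the components of $\mathbb L$.

A resolution of the composite backtracks exactly when one of its two halves does. If neither does, its circles are those of the two halves, and each saddle acts on one half only. By Proposition 2.3, the deformed complex of $\mathbb L$ in annular grading $n$ is therefore $\mathcal C(T)\otimes_S\mathcal C(\overline T)$, with operator $\partial_T\otimes1+1\otimes\partial_{\overline T}$.

Reflection exchanges $0$- and $1$-resolutions. Under the Frobenius pairing on $\mathbb F[X]/(X^2)$, each merge map of Subsection 2.2 is adjoint to the corresponding split map. Hence $\mathcal C(\overline T)$ is the dual of $\mathcal C(T)$, and $\partial_{\overline T}$ is the transpose of $\partial_T$.

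Theorem 2.2 gives
$$\partial_T^2\otimes1+1\otimes\partial_{\overline T}^2=0.$$
The first term lowers the degree $j-i$ of the first factor by two, and the second term preserves it. So both terms vanish, and $\partial_T^2=0$.

Now let $d=\dim_KH(\mathcal C(T)\otimes_SK)$. Let $\mathbb L_\ell\subset\mathbb L$ be the sublink formed from $T_\ell$ and its reflection. By the Künneth theorem and Theorem 2.2, $d^2$ is the dimension of $\bigotimes_\ell\mathrm{SKh}(\mathbb L_\ell)$ in annular grading $n$.

Suppose that $T_\ell$ has $n_\ell^0$ ends on $D\times\{0\}$ and $n_\ell^1$ ends on $D\times\{1\}$. Then $\mathbb L_\ell$ has wrapping number at most $\min(n_\ell^0,n_\ell^1)$. If some $T_\ell$ is unbalanced, these minima sum to less than $n$, so $d=0$. If all are balanced, the only summand in annular grading $n$ is
$$\bigotimes_\ell\mathrm{SKh}(\mathbb L_\ell;n_\ell^0)\cong\bigotimes_\ell\mathrm{SKh}(T_\ell)\otimes\mathrm{SKh}(T_\ell)^*.$$
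Taking square roots of dimensions proves the lemma. ∎

By Lemma 3.2, $\mathcal C(T)$ is a finite complex of free $S$-modules, with homological index $j-i$ and internal grading $j$. Cancel all unit entries of its differential. The result is a homotopy equivalent complex $G$ of free modules whose differential vanishes modulo $(y_1,\dots,y_r)$. Since $\mathcal C(T)$ reduces to $C(T)$ modulo this ideal,
$$\operatorname{rank}_SG_p=\sum_{j-i=p}\dim\mathrm{SKh}^i(T;j). \tag{3.1}$$

**Proposition 3.3.** *For every layering $T_1,\dots,T_s$ of $T$,*
$$\dim\mathrm{SKh}(T)\ge\prod_{\ell=1}^s\dim\mathrm{SKh}(T_\ell).$$

*Proof.* Let $K=\mathbb F(z_1,\dots,z_s)$, and send the weights of $T_\ell$ to $z_\ell$. By Lemma 3.2, the right side is the dimension of the homology of $G\otimes_SK$. By (3.1), the left side is the dimension of $G\otimes_SK$ itself. ∎

**Lemma 3.4.** *If a cap $a$ and a cup $b$ are linked, then $\dim\mathrm{SKh}(a\cup b)\ge2$.*

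*Proof.* The dimension is even by Lemma 2.4. Suppose that it is zero, and let $J\subset A\times I$ be the closure of $a\cup b$. The homology of $J$ is supported in annular gradings $0$ and $\pm2$, and it vanishes in gradings $\pm2$ by Proposition 2.3. By Theorem 2.1, $J$ lies in a ball. Hence any two lifts of $J$ to the infinite cyclic cover $D\times\mathbb R$ form a split link.

Consider the two lifts which meet $D\times(0,1)$. One consists of $a$ and a translate of $b$ lying below $D\times\{0\}$. The other consists of $b$ and a translate of $a$ lying above $D\times\{1\}$. Their union is therefore obtained from $\widehat a\cup\widehat b$ by tying a local knot in each component. A connected sum of a nonsplit link with knots is nonsplit, which is a contradiction. ∎

**Proposition 3.5.** *Suppose that $\mathrm{SKh}(T)\ne0$, and let $\rho$ be the largest number of layers in a nonvanishing layering of $T$. Then $\dim\mathrm{SKh}(T)\ge2(r-\rho)$, and $\mathrm{SKh}(T)$ is nonzero for at least $r-\rho+1$ consecutive values of $j-i$.*

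*Proof.* We may assume that $r>\rho$. The complex $G$ is nonzero and minimal, so it is not exact. Choose a prime $\mathfrak p\subset S$ which is minimal in the support of its homology, and let $K$ be the residue field of $\mathfrak p$. By Nakayama's lemma, $G\otimes_SK$ is not exact.

By Lemma 3.2, the images of the weights in $K$ define a nonvanishing layering, say with $s\le\rho$ layers. The ideal $\mathfrak p$ contains $y_\mu+y_\nu$ whenever the components $\mu,\nu$ lie in the same layer. Hence the regular local ring $S_{\mathfrak p}$ has dimension
$$e\ge r-s\ge r-\rho\ge1.$$

Cancel the unit entries in the differential of $G_{\mathfrak p}$, and split the resulting complex at each differential which is zero. We obtain a nonzero direct summand
$$0\to N_t\to N_{t-1}\to\dots\to N_0\to0$$
which is minimal, has homology of finite length, and has all $t$ of its differentials nonzero.

We claim that $t\ge e$. If $t<e$, the acyclicity lemma of Peskine and Szpiro [PS] shows that $N$ has homology only in degree $0$. Then $N$ is a minimal free resolution of a nonzero module of finite length. By the Auslander–Buchsbaum formula such a resolution has length $e$, which is a contradiction.

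Thus $G$ is nonzero in at least $e+1$ consecutive degrees. Moreover, $N$ becomes exact over the fraction field of $S_{\mathfrak p}$. Its total rank is therefore twice the sum of the ranks of its differentials, which is at least $2t\ge2e$. Both assertions now follow from (3.1). ∎

*Proof of Theorem 1.1.* For (1), take each linked pair as a layer, and let every remaining component be a layer by itself. By Lemma 3.4, each pair has homology of dimension at least two. An arc joining the two disks has nonzero homology by Lemma 2.4. A closed component contributes its ordinary Khovanov homology, which has dimension at least two. Proposition 3.3 now gives $\dim\mathrm{SKh}(T)\ge2^{m+c}$.

For (2), a layer with $m_\ell$ caps also has $m_\ell$ cups, so it has at least $m_\ell+1$ components. Summing over the layers gives $r-\rho\ge m$, and Proposition 3.5 applies. ∎

*Proof of Corollary 1.2.* By Theorem 1.1 and Proposition 2.3, $\mathrm{SKh}(\mathbb L;n)\ne0$. So the wrapping number is at least $n$. The disk along which $T$ was closed shows that it is at most $n$. ∎

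*Proof of Proposition 1.3.* Let $V$ be the two-dimensional representation of $U_q(\mathfrak{sl}_2)$, with basis $v_\pm$. Every crossingless diagram other than the identity annihilates the tensor product of the highest weight vectors. So, up to sign and a power of $q^{1/2}$, $\tau(T)$ is the matrix entry of the Reshetikhin–Turaev operator of $T$ between these vectors.

We compute this entry from the universal invariant [Oh, Chapter 4]. On $V\otimes V$ we have
$$R=q^{H\otimes H/2}(1+hE\otimes F),\qquad R^{-1}=(1-hE\otimes F)\,q^{-H\otimes H/2}.$$
Thus a term in the state sum is a choice of some set of crossings. Each chosen crossing places $E$ on its overstrand and $F$ on its understrand, and contributes $h$ times its sign. All other factors are diagonal and become the identity at $q=1$.

With our boundary conditions, the state along a cup passes from $v_-$ to $v_+$, and the state along a cap passes from $v_+$ to $v_-$. Every cup therefore carries at least one $E$, and every cap at least one $F$. So a nonzero term has at least $m$ chosen crossings.

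If it has exactly $m$, then each chosen crossing has a cup passing over a cap, and these crossings pair the cups bijectively with the caps. At $q=1$ the remaining factors do not depend on this choice: each arc contributes $\pm1$, and each closed component contributes $2$. The signed count of the crossings at which a given cup passes over a given cap is their linking number. Summing over all bijections gives the permanent.

Finally, $\tau(T)$ is the coefficient of annular degree $n$ in the bracket of the closure of $T$. ∎

**Remark 3.6.** Here are examples for which the bound of [XZ] is far from the wrapping number. Let $\alpha$ be a cap and $\beta$ a cup forming a simple clasp. Let $H_0$ be the union of a collar of $D\times\{0\}$ and a neighborhood of $\alpha$. Define $H_1$ similarly from $D\times\{1\}$ and $\beta$. These are disjoint solid tori whose cores form a Hopf link.

Choose any $m$ disjoint caps in $H_0$ and any $m$ disjoint cups in $H_1$. Require only that each arc, closed up on its own, does not lie in a ball in its solid torus. The arcs may otherwise be knotted and linked with one another arbitrarily. Each cap and cup then close up to a satellite of the Hopf link with geometrically essential patterns, so they are linked.

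By Corollary 1.2, the closure of this tangle has wrapping number $2m$ and satisfies Grigsby's conjecture. After composing with a braid, we may take the closure to be a knot. The frontier of $H_0$ is a meridional surface of genus one disjoint from the link, so the bound of [XZ] is at most $2$. If some arc has winding number zero in its solid torus, then the permanent in Proposition 1.3 vanishes as well.

The bound $2^m$ and the count $m+1$ in Theorem 1.1 are both attained by $m$ simple clasps placed side by side.

**Remark 3.7.** Corollary 1.2 extracts all that linking numbers can give. Suppose that an $m\times m$ integer matrix has a zero entry on every generalized diagonal. By the Frobenius–König theorem it has a $p\times p'$ block of zeros with $p+p'=m+1$. Keep the corresponding $p$ caps below the middle disk and the corresponding $p'$ cups above it. Let each other arc cross that disk twice, and realize the remaining entries by clasps. The resulting $(2m,2m)$ tangle has the given linking matrix and meets the middle disk in only $2m-2$ points, so its homology vanishes.

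Proposition 3.3 goes further, since it applies to any layering whose layers are already known to have nonzero homology. It gives nothing when the linking is of Brunnian type, so that no nonvanishing layering has more than one layer. For such tangles, outside the cases covered by the earlier work cited above, we do not know whether the conjecture holds.
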